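\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}
\title{Half-flat Lie algebras with four-dimensional nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}
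\maketitle

\begin{abstract}
We determine which six-dimensional solvable Lie algebras with four-dimensional nilradical admit a half-flat $\SU(3)$-structure; this was the last open case in the classification of half-flat Lie algebras. The main tool is a plane conic through five points determined by the weights, which obstructs existence unless it is of hyperbolic type.
\end{abstract}

\vskip5pt\centerline{\small\textbf{MSC classification}: Primary 53C25; Secondary 53C29, 17B30, 22E25}\vskip15pt

A reduction to $\SU(3)$ of the frame bundle of a six-manifold is described by a two-form $\omega$ and a complex three-form $\Psi$. Following \cite{ChiossiSalamon}, it is called half-flat when the forms
\[\rho=\Re\Psi,\qquad \sigma=\tfrac12\omega^2\]
are both closed. These are the constraint equations for holonomy $\Gtwo$. They hold on any oriented hypersurface of a manifold with a torsion-free $\Gtwo$-structure, and Hitchin's flow extends any left-invariant solution on a Lie group to a metric with holonomy contained in $\Gtwo$ on the product of the group with an interval \cite{Hitchin,CLSS}. One is thus led to ask which six-dimensional Lie algebras are \emph{half-flat}, i.e.\ carry such a structure.

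This question was answered for nilpotent Lie algebras by Conti \cite{Conti}, and for sums of two three-dimensional Lie algebras by Schulte-Hengesbach \cite{SH}. Freibert and Schulte-Hengesbach then dealt with the other decomposable algebras \cite{FS1}, the non-solvable ones, and those with five-dimensional nilradical \cite{FS2}. As pointed out in the introduction of \cite{FS2}, this leaves exactly one case open: the indecomposable solvable Lie algebras with four-dimensional nilradical. These were listed by Turkowski \cite{Turkowski}, and come in families with up to four parameters. The structures on them that satisfy the additional condition $d\omega=0$ were studied in \cite{FMOU}.

\smallskip
In this paper we settle the remaining case. Our starting point is the idea of \cite{Conti}: one bigrades the exterior algebra by means of a two-plane $V\subset\g^*$, and deduces from the closedness of $\rho$ and $\sigma$ that the quantity
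\begin{equation}\label{eqn:Conti}
\alpha\wedge J\alpha\wedge\omega^2,\qquad \alpha\in V,
\end{equation}
vanishes, although it ought to measure the squared length of $\alpha$. We take for $V$ the annihilator of the nilradical, and instead of asking whether \eqref{eqn:Conti} vanishes, we compute all the values that the metric on $V$ can take.

It turns out that closedness confines this metric to a linear subspace. The weights of the Lie algebra are points of $V\otimes\C$, and the equation of the subspace is the quadratic part of a conic through five points built from them. If the conic is a parabola, some covector has length zero, as in \cite{Conti}. If it is an ellipse, a sum of two squared lengths is zero; an argument of this kind was used for a single Lie algebra in \cite{FS1}. The main point is that the converse holds: when the conic is a hyperbola, a half-flat structure exists. Some care is needed when two of the five points coincide.

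Let $\n$ be the nilradical, which is isomorphic to $\R^4$, to $\h_3\oplus\R$ or to the filiform algebra $\n_4$. We obtain the following picture.
\begin{itemize}
\item If $\g$ is unimodular, or $\n\cong\n_4$, then $\g$ is half-flat.
\item If $\n$ is abelian and $\g$ is not unimodular, the sum of the four weights must itself be a weight; the answer is then given by Table~\ref{table:abelian}.
\item If $\n\cong\h_3\oplus\R$, the answer depends only on the action of $\g$ on $\n/[\n,\n]$, and is given by Table~\ref{table:Heisenberg}.
\end{itemize}
Most conditions in the tables are strict inequalities, so that half-flat and non-half-flat algebras fill open subsets of the same family. The proofs use neither Turkowski's list nor computer algebra.

\section{$\SU(3)$-structures and isotropic planes}
This section is purely linear-algebraic. Its purpose is to reduce the compatibility and positivity conditions on $(\rho,\sigma)$ to a condition on a $2\times2$ matrix.

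Let $\g$ be a real vector space of dimension six. An $\SU(3)$-structure on $\g$ is given by an orthonormal coframe $(x^1,e^1,x^2,e^2,e^3,e^4)$, through the forms
\[\omega=x^1\wedge e^1+x^2\wedge e^2+e^{34},\qquad \Psi=(x^1+ie^1)\wedge(x^2+ie^2)\wedge(e^3+ie^4).\]
Writing $\nu=x^1\wedge x^2$, we find
\begin{equation}\label{eqn:pair}
\begin{aligned}
\rho&=\nu\wedge e^3-e^{123}-x^1\wedge e^{24}+x^2\wedge e^{14},\\
\sigma&=-\nu\wedge e^{12}+x^1\wedge e^{134}+x^2\wedge e^{234}.
\end{aligned}
\end{equation}
We call $(\rho,\sigma)$ the \emph{pair of the coframe}. Since $\omega\wedge\rho=0$, it satisfies
\begin{equation}\label{eqn:compatible}
(w\hook\rho)\wedge\sigma=0,\qquad w\in\g.
\end{equation}

Now fix a four-dimensional subspace $\n\subset\g$, set $\A=\g/\n$, and let $V=\A^*\subset\g^*$ be the annihilator of $\n$. Consider any three-form $\rho$ and four-form $\sigma$ such that
\begin{equation}\label{eqn:restriction}
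\rho|_\n\neq0,\qquad\sigma|_\n=0.
\end{equation}
The kernel of $\rho|_\n$ is a line $\R v\subset\n$. If $U\subset\n^*$ denotes its annihilator, then $\rho|_\n$ spans $\Lambda^3U$. By \eqref{eqn:restriction}, the forms
\[p(X)=(X\hook v\hook\rho)|_\n\in U,\qquad q(X)=(v\hook X\hook\sigma)|_\n\in\Lambda^2U\]
depend only on the class of $X$ in $\A$. Identifying $\Lambda^3U$ with $\R$, we obtain a bilinear form on $\A$,
\[\Pi(X,Y)=p(X)\wedge q(Y),\]
which is well defined up to a non-zero factor. In what follows $\nu$ denotes a generator of $\Lambda^2V$, so that $\nu\wedge\phi$ makes sense for $\phi$ in $\Lambda^*\n^*$.

\begin{proposition}\label{prop:linear}
\emph{(i)} If $(\rho,\sigma)$ is the pair of a coframe and $\sigma|_\n=0$, then $\rho|_\n\neq0$ and $\Pi$ is symmetric and definite.

\emph{(ii)} Conversely, suppose that $\rho$ and $\sigma$ satisfy \eqref{eqn:restriction} and that $\Pi$ is symmetric and definite. Then there exist $c\neq0$, $r\in U$ and $r'\in\Lambda^2\n^*$ such that $(\rho+\nu\wedge r,\ c\sigma+\nu\wedge r')$ is the pair of a coframe.
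\end{proposition}
\begin{proof}
(i) Let $x^1,x^2$ be an orthonormal basis of $V$. The hypothesis says that $x^1\wedge x^2\wedge\omega^2=0$, which means that $x^2$ is orthogonal to $Jx^1$. As $\SU(3)$ is transitive on unitary two-frames, we can complete $x^1,x^2$ to a coframe for which \eqref{eqn:pair} holds. Then $\rho|_\n=-e^{123}$, and if $X_1,X_2$ is the dual basis of $\A$ and $e^4(v)=1$,
\begin{equation}\label{eqn:pq}
p(X_1)=-e^2,\quad p(X_2)=e^1,\quad q(X_1)=e^{13},\quad q(X_2)=e^{23}.
\end{equation}
Hence $\Pi(X_i,X_j)=\delta_{ij}e^{123}$.

(ii) Choose a basis $X_1,X_2$ of $\A$ in which $\Pi$ is a multiple of the identity, and put $e^1=p(X_2)$, $e^2=-p(X_1)$. The forms $q(X_1)$ and $q(X_2)$ are decomposable and define two distinct planes in $U$. The first contains $e^1$ but not $e^2$, and the second contains $e^2$ but not $e^1$. Let $e^3$ span their intersection, normalized so that $\rho|_\n=-e^{123}$. After rescaling $\sigma$, equations \eqref{eqn:pq} hold. Choose $e^4\in\n^*$ with $e^4(v)=1$, and extend the $e^i$ to $\g$. Then $(\rho,\sigma)$ differs from the pair of $(x^1,e^1,x^2,e^2,e^3,e^4)$ by an element of
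\[\bigl(V\wedge\Lambda^2U+\nu\wedge\n^*\bigr)\times\bigl(V\wedge\Lambda^3U+\nu\wedge\Lambda^2\n^*\bigr).\]
The quotient of this space by $(\nu\wedge U)\times(\nu\wedge\Lambda^2\n^*)$ has dimension nine.

Now replace $e^i$ with $e^i+\xi^i$ for $i\leq3$, and $e^4$ with $e^4+u$, where $\xi^i\in V$ and $u\in U$. In the quotient, the two forms \eqref{eqn:pair} change respectively by
\begin{gather*}
-\xi^1\wedge e^{23}+\xi^2\wedge e^{13}-\xi^3\wedge e^{12}+(x^2\wedge e^1-x^1\wedge e^2)\wedge u+(x^2\wedge\xi^1-x^1\wedge\xi^2)\wedge e^4,\\
(x^1\wedge e^{13}+x^2\wedge e^{23})\wedge u.
\end{gather*}
This is a linear function of the nine variables $(\xi^i,u)$, so it suffices to show that it is injective. If the second expression vanishes, then $u=ke^3$. If the first also vanishes, then $\xi^1=-kx^1$, $\xi^2=-kx^2$, $\xi^3=0$, and its last term is $2k\,\nu\wedge e^4$; thus $k=0$.
\end{proof}
In case (i), $\Pi$ is a multiple of the metric induced on $\A$, and so it encodes the quantities \eqref{eqn:Conti}. Its advantage is that, for fixed $v$, it is bilinear in $\rho$ and $\sigma$.

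We shall use a standard separation criterion. Elements of $V\otimes V$ are bilinear forms on $\A$, and elements of the dual space $\A\otimes\A$ are bilinear forms on $V$.
\begin{lemma}\label{lemma:separation}
A subspace $S\subset V\otimes V$ contains a symmetric definite form if and only if no element of its annihilator has a non-zero semidefinite symmetric part.
\end{lemma}
\begin{proof}
The annihilator of $S\cap S^2V$ in $S^2\A$ consists of the symmetric parts of the elements annihilating $S$. A subspace of $S^2V$ misses the open convex cone of positive definite forms exactly when it is annihilated by a non-zero functional which is non-negative on that cone. Such functionals are the positive semidefinite elements of $S^2\A$.
\end{proof}

\section{Weights and conics}
We now determine the forms $\Pi$ that arise from closed pairs, and obtain from this both an obstruction and a construction. For the rest of the paper, $\g$ is a six-dimensional solvable Lie algebra and its nilradical $\n$ has dimension four. Since $[\g,\g]\subset\n$, the elements of $V$ are closed.

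Fix a Cartan subalgebra $\h$. Then $\g=\h+\n$, and $\h\cap\n$ is the generalized zero weight space of $\h$ in $\n$. Given a basis $x^1,x^2$ of $V$, we choose dual vectors $X_1,X_2$ in $\h$ and identify $\n^*$ with their annihilator. This bigrades $\Lambda^*\g^*$ by the spaces $\Lambda^iV\otimes\Lambda^j\n^*$. For $\phi$ in $\Lambda^*\n^*$ we have
\begin{equation}\label{eqn:d}
d\phi=d_\n\phi+\sum x^i\wedge X_i\phi-\nu\wedge([X_1,X_2]\hook\phi),
\end{equation}
where $d_\n$ is the differential of $\n$ and $X_i\phi$ denotes the coadjoint action. When $\n$ is abelian, this is the double complex of a coherent splitting in the sense of \cite{Conti}.

By the \emph{weights} of $\g$ we mean the four weights of $\h$ on $\n^*\otimes\C$, viewed as elements of $V\otimes\C$. Their sum $\tau\in V$ vanishes precisely when $\g$ is unimodular. Two facts will be used repeatedly.
\begin{itemize}
\item The weights span $V\otimes\C$, because an $\ad$-nilpotent element of a solvable Lie algebra lies in the nilradical.
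\item The bracket $[X_1,X_2]$ lies in the generalized zero weight space of $\n$. In particular, it vanishes if $0$ is not a weight.
\end{itemize}

Until the end of this section, we assume that $\n$ is $\R^4$ or $\h_3\oplus\R$. If $\R v\subset\n$ is an ideal of $\g$, its annihilator $U\subset\n^*$ is invariant. We denote by $\lambda$ the weight of $\n^*/U$, by $\mu_1,\mu_2,\mu_3$ the weights of $U$, and by $\kappa$ their sum, so that $\tau=\kappa+\lambda$. We say that the ideal $\R v$ is a \emph{special line} if either
\begin{itemize}
\item $\n$ is abelian and $\lambda=\tau$, that is $\kappa=0$; or
\item $\n\cong\h_3\oplus\R$ and $\R v=[\n,\n]$.
\end{itemize}
For abelian $\n$, a special line exists if and only if $\tau$ is a weight.

Given a special line, choose $e^4\in\n^*$ with $e^4(v)=1$ and put $\theta=d_\n e^4$. Then $d_\n U=0$ and $\theta\in\Lambda^2U$. If $\n$ is abelian, $\theta$ is zero. Otherwise it spans $\Lambda^2W$, where $W\subset U$ is the annihilator of the centre of $\n$; we then number the weights so that $\mu_1,\mu_2$ are those of $W$, and we have $\lambda=\mu_1+\mu_2$. In both cases $\A$ acts on $U$ by commuting operators, and the three $\mu_k$ are not all equal.

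\begin{lemma}\label{lemma:closed}
Suppose that $\tau\neq0$, and let $(\rho,\sigma)$ be the pair of a half-flat structure. Then \eqref{eqn:restriction} holds and $\Pi$ is symmetric and definite. If $\n$ is abelian, or if $\tau$ is not a weight of $(\n/[\n,\n])^*$, then the kernel $\R v$ of $\rho|_\n$ is a special line. In this case, for all $X,Y\in\A$,
\begin{gather}
(X+\lambda(X))p(Y)=(Y+\lambda(Y))p(X),\qquad (X+\lambda(X))q(Y)=(Y+\lambda(Y))q(X),\label{eqn:cocycle}\\
\kappa(X)\rho|_\n+p(X)\wedge\theta=0.\label{eqn:13}
\end{gather}
\end{lemma}
\begin{proof}
Since $d_\n\Lambda^3\n^*=0$, the $(1,4)$ component of $d\sigma$ is $\tau\wedge\sigma|_\n$. Hence $\sigma|_\n=0$, and Proposition~\ref{prop:linear}(i) applies.

Write $\rho|_\n=v\hook\mathrm{vol}$, where $\mathrm{vol}$ spans $\Lambda^4\n^*$. The $(1,3)$ component of $d\rho=0$ shows that
\[X_i(\rho|_\n)=\bigl([X_i,v]+\tau(X_i)v\bigr)\hook\mathrm{vol}\]
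lies in $d_\n\Lambda^2\n^*=[\n,\n]\hook\mathrm{vol}$. So either $v\in[\n,\n]$, or the class of $v$ in $\n/[\n,\n]$ is an eigenvector of weight $-\tau$. This proves the claim about $\R v$.

Modulo multiples of $\nu$ and terms in $V\wedge\Lambda^*U$, we have
\[\rho\equiv\rho|_\n+\sum x^i\wedge p(X_i)\wedge e^4,\qquad\sigma\equiv\sum x^i\wedge q(X_i)\wedge e^4.\]
By \eqref{eqn:d}, the equations \eqref{eqn:cocycle} are the components of $d\rho$ and $d\sigma$ in $\nu\wedge\Lambda^*U\wedge e^4$, and \eqref{eqn:13} is the $(1,3)$ component of $d\rho$.
\end{proof}

In the opposite direction, the correction terms of Proposition~\ref{prop:linear}(ii) can be made closed.
\begin{lemma}\label{lemma:realization}
Let $\R v$ be a special line. Let $\rho$ and $\sigma$ be closed forms such that $\rho|_\n$ spans $\Lambda^3U$, $\sigma|_\n=0$, and $\Pi$ is symmetric and definite. If $\n$ is not abelian and $\kappa=0$, assume also that $\sigma$ is exact. Then $\g$ is half-flat.
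\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:linear}(ii). The form $\nu\wedge r$ is closed, and $d(\nu\wedge r')=\nu\wedge d_\n r'$. If $\n$ is abelian, there is nothing more to prove.

Otherwise, let $v,w$ be a basis of the centre of $\n$. We claim that, without changing $\Pi$, we can arrange that
\begin{equation}\label{eqn:w}
(w\hook\rho)\wedge\sigma=0.
\end{equation}
We have $[w,X]=\mu_3(X)w+\zeta(X)v$ for some $\zeta\in V$, so Cartan's formula gives
\[d(w\hook\rho)=-\mu_3\wedge(w\hook\rho)-\zeta\wedge(v\hook\rho).\]
On five-forms, $d$ is the wedge product with $\tau$. Since $\tau+\mu_3=2\kappa$, every three-form $\chi$ satisfies
\begin{equation}\label{eqn:chi}
(w\hook\rho)\wedge d\chi=2\kappa\wedge(w\hook\rho)\wedge\chi+\zeta\wedge(v\hook\rho)\wedge\chi.
\end{equation}

If $\kappa=0$, then $\mu_3=-\lambda$, and this is non-zero because the weights span $V\otimes\C$. The centre of $\n$ then has two distinct weights, and we can choose $w$ so that $\zeta=0$. As $\sigma$ is exact, \eqref{eqn:w} follows from \eqref{eqn:chi}.

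If $\kappa\neq0$, take $\chi=\xi\wedge u\wedge e^4$, with $\xi\in V$ independent of $\kappa$ and $u\in U\setminus W$. The last term of \eqref{eqn:chi} vanishes, since each of its three factors lies in the ideal generated by $V$. The other term is non-zero, since $(w\hook\rho)|_\n$ is a non-zero multiple of $\theta$. Moreover $d\chi$ lies in $V\wedge\Lambda^3U+\nu\wedge\Lambda^2\n^*$, so adding a multiple of it to $\sigma$ affects neither $\sigma|_\n$ nor $q$. This proves the claim.

We now apply Proposition~\ref{prop:linear}(ii) to a pair satisfying \eqref{eqn:w}. The corrected pair satisfies \eqref{eqn:compatible}, and $\nu\wedge\sigma=0$; therefore $(w\hook\rho)\wedge\nu\wedge r'=0$. This means that $\theta\wedge r'=0$, which for a two-form on $\h_3\oplus\R$ is equivalent to $d_\n r'=0$.
\end{proof}

We can now introduce the conics. The symmetric algebra of $\A$ is the ring of polynomials on $V$. It acts on $U$, and a polynomial $f$ acts on an eigenvector of weight $\mu$ as multiplication by $f(\mu)$. With each bilinear form $G$ on $V$ we associate the polynomial
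\[f_G(\mu)=G(\mu+\lambda,\tau-\mu),\]
whose quadratic part is minus the symmetric part of $G$. If $\tau\neq-\lambda$, the map $G\mapsto f_G$ is injective, and by counting dimensions its image consists of all polynomials of degree at most two that vanish at $\tau$ and $-\lambda$. If $\tau=-\lambda$, the image consists of the quadratic forms in $\mu-\tau$. We define
\[\cC=\{f_G\mid f_G\,U=0\}.\]
So when the five points
\begin{equation}\label{eqn:five}
\mu_1,\quad\mu_2,\quad\mu_3,\quad\tau,\quad-\lambda
\end{equation}
are distinct, $\cC$ is the space of equations of real conics through them. We say that $f\in\cC$ is \emph{obstructing} if its quadratic part is semidefinite and not zero.

For $u\in U$ and $\phi\in\Lambda^2U$, set
\[\Pi_{u,\phi}(X,Y)=(X+\lambda(X))u\wedge(Y+\lambda(Y))\phi.\]
\begin{lemma}\label{lemma:S}
The forms $\Pi_{u,\phi}$ make up a vector space $\cS$, whose annihilator is $\{G\mid f_G\in\cC\}$. For generic fixed $u_0\in U$, every element of $\cS$ has the form $\Pi_{u_0,\phi}$.
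\end{lemma}
\begin{proof}
As $\A$ acts on $\Lambda^3U$ with weight $\kappa$, we have $\Pi_{u,\phi}(X,Y)=\bigl((\tau(Y)-Y)(X+\lambda(X))u\bigr)\wedge\phi$. Hence
\[\langle G,\Pi_{u,\phi}\rangle=(f_Gu)\wedge\phi.\]
The generalized weight spaces of $U\otimes\C$ have dimension at most two, so on each of them the polynomials act through the span of the identity and at most one nilpotent operator. Consequently, for generic $u_0$, a polynomial annihilates $u_0$ only if it annihilates $U$. The vector space $\{\Pi_{u_0,\phi}\mid\phi\in\Lambda^2U\}$ therefore has the stated annihilator. This annihilator kills every $\Pi_{u,\phi}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:conic}
Let $\R v$ be a special line; if $\n$ is abelian, assume that it contains $[X_1,X_2]$.

\emph{(i)} If $\cC$ has no obstructing element, then $\g$ is half-flat.

\emph{(ii)} The converse holds if $\tau\neq0$ and neither $\tau$ nor $-\lambda$ is a weight of $U$. It also holds if $\n$ is not abelian and $\kappa=0$.
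\end{theorem}
\begin{proof}
(i) Let $u_0$ be as in Lemma~\ref{lemma:S}. If $\n$ is not abelian, we can assume that $u_0\wedge\theta\neq0$, and we set
\[\rho=d(u_0\wedge e^4),\qquad\sigma=d(\phi\wedge e^4),\qquad\phi\in\Lambda^2U.\]
If $\n$ is abelian, we add to $\rho$ a generator of $\Lambda^3U$, which is closed by \eqref{eqn:d}. In both cases $\rho|_\n$ spans $\Lambda^3U$, $\sigma|_\n=0$ and $\Pi=\Pi_{u_0,\phi}$. By Lemmas~\ref{lemma:separation} and~\ref{lemma:S} we can choose $\phi$ so that $\Pi$ is symmetric and definite, and Lemma~\ref{lemma:realization} applies.

(ii) Consider a half-flat structure, under the first set of hypotheses. The special line is unique, because $\tau$ is not a weight of $U$; so by Lemma~\ref{lemma:closed} it is the kernel of $\rho|_\n$. The operators $X+\lambda(X)$ have eigenvalues $(\mu_k+\lambda)(X)$ on $U$ and $(\tau-\mu_k)(X)$ on $\Lambda^2U$. Hence they are invertible for some $X\in\A$, and \eqref{eqn:cocycle} implies that
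\[p(Y)=(Y+\lambda(Y))u,\qquad q(Y)=(Y+\lambda(Y))\phi,\]
with $u=(X+\lambda(X))^{-1}p(X)$ and $\phi=(X+\lambda(X))^{-1}q(X)$. Thus $\Pi$ is a symmetric definite element of $\cS$, and by Lemma~\ref{lemma:separation} no element of $\cC$ is obstructing.

If $\n$ is not abelian and $\kappa=0$, then $\mu_3=-\lambda$, the weights $\mu_1,\mu_2$ are independent, and $\tau=\lambda\neq0$ is not a weight of $U$. By \eqref{eqn:13}, $p$ takes values in $W$. Since $-\lambda$ is not a weight of $W$, the same argument applies.
\end{proof}

For instance, consider the Lie algebras defined by $dx=dy=0$ and
\[df^1=(y+kx)\wedge f^1,\quad df^2=(y-kx)\wedge f^2,\quad df^3=-2y\wedge f^3,\quad df^4=x\wedge f^4,\]
with $k\neq0$. Here $\tau=\lambda=x$, and the points \eqref{eqn:five} have coordinates $(\pm k,1)$, $(0,-2)$, $(\pm1,0)$. They lie on the conic
\[6(X^2-1)+(3-2k^2)Y^2+(3-4k^2)Y=0,\]
so a half-flat structure exists if and only if $k^2>3/2$.

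When $\tau$ or $-\lambda$ is a weight of $U$, there may be further closed forms. Their effect is to make the conic singular at that point.
\begin{proposition}\label{prop:resonant}
Let $\R v$ be a special line such that the $\mu_k$ are distinct and $e^4$ can be chosen to be an eigenvector of $X_1$ and $X_2$. Assume that $[X_1,X_2]\in\R v$ if $\n$ is abelian, and that $\kappa\neq0$ if it is not. Suppose that for some $j$ either $\mu_j=\tau$, or $\mu_j=-\lambda$ and the corresponding eigenvector $f^j$ satisfies $f^j\wedge\theta=0$. If the points \eqref{eqn:five} other than $\mu_j$ determine three distinct complex lines through $\mu_j$, then $\g$ is half-flat.
\end{proposition}
\begin{proof}
Let $\phi_j\in\Lambda^2U$ be an eigenvector of weight $\kappa-\mu_j$. We modify the forms $\rho$ and $\sigma$ used in the proof of Theorem~\ref{thm:conic}(i), noting that $u_0\wedge\phi_j\neq0$ for generic $u_0$.

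If $\mu_j=\tau$, then $\xi\wedge\phi_j\wedge e^4$ is closed for every $\xi\in V$, by \eqref{eqn:d}. Adding this form to $\sigma$, we see that $\Pi$ can be any element of $\cS+(\tau+\lambda)\otimes V$.

If $\mu_j=-\lambda$, then $\xi\wedge f^j\wedge e^4$ is closed, and we add it to $\rho$. Now $\Pi_{u_0,\phi}$ does not depend on the component of $\phi$ along $\phi_j$, so we can take this component to be non-zero. Then $\Pi$ can be any element of $\cS+V\otimes(\tau+\lambda)$.

In either case, if $G$ annihilates the enlarged space, then $f_G$ belongs to $\cC$ and
\[f_G(\mu)=-G(\mu-\mu_j,\mu-\mu_j).\]
A binary quadratic form that vanishes on three lines is zero, so $G$ is skew-symmetric. We conclude by Lemmas~\ref{lemma:separation} and~\ref{lemma:realization}.
\end{proof}

\section{The classification}
In the tables, $X,Y$ is a basis of $\A$ with dual basis $x,y$, and $A,B$ are the operators by which $X,Y$ act on $U$, written in a basis $f^1,f^2,f^3$. If $\n$ is not abelian, $f^1$ and $f^2$ span $W$. We write $E$ for a non-scalar $2\times2$ matrix whose square is $\ep=\pm1$. A \emph{regular} matrix is one whose minimal and characteristic polynomials coincide.

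\begin{table}[ht]
\caption{Abelian nilradical, with $\tau=x$ a weight. Unless otherwise indicated, $df^i=x\wedge Af^i+y\wedge Bf^i$ for $i\leq3$, and $df^4=x\wedge f^4$.}
\label{table:abelian}
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
&\text{Lie algebra}&\text{Half-flat}\\
\hline
\mathrm{A1}&B\in\mathfrak{sl}(3,\R)\text{ regular},\ t=\det B\neq0,\ s=\frac12\tr B^2,&\text{iff }(9-4k^2s^2)^2>108k^4st^2\\
&A=k(B^2-\frac23s)&\\
\hline
\mathrm{A2}&A=\diag(A_0,0),\ A_0\in\mathfrak{sl}(2,\R),\ B=\diag(1,1,-2)&\text{iff }\det A_0<-\frac32\\
\hline
\mathrm{A3}&A=\diag(-\frac m2,-\frac m2,m),\ B=\diag(E,0)&\text{always}\\
\hline
\mathrm{A4}&\text{as A3 with }m=0,\text{ but }df^3=x\wedge y&\text{never}\\
\hline
\mathrm{A5}&\text{as A3 with }m=1,\text{ but}&\text{iff }16a^2>27\ep b^2\\
&df^4=x\wedge f^4+(ax+by)\wedge f^3,\ (a,b)\neq(0,0)&\\
\hline
\end{array}\]
\end{table}

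\begin{table}[ht]
\caption{Nilradical $\h_3\oplus\R$. In the first three rows $c=\ep b^2$; the polynomial $\Delta$ is defined in \eqref{eqn:Delta}.}
\label{table:Heisenberg}
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
&\text{Action on }U=(\n/[\n,\n])^*&\text{Half-flat}\\
\hline
\mathrm{H1}&A=\diag(1,1,a),\ B=\diag(E,b),&\text{iff }\Delta(a,c)>0\\
&(a,c)\neq(1,1),(-3,1),(-2,0),(-6,0)&\\
\hline
\mathrm{H2}&\text{as H1, but }(a,c)=(-3,1)\text{ or }(-6,0)&\text{always}\\
\hline
\mathrm{H3}&\text{as H1, but }(a,c)=(-2,0)&\text{iff }\ep=-1\\
\hline
\mathrm{H4}&A=1+aN,\ B=\diag(1,-1,1)+bN,&\text{iff }(2a-21b)^2>72ab\\
&Nf^3=f^1,\ Nf^1=Nf^2=0&\\
\hline
\mathrm{H5}&A=\diag(M,0),\ B=\diag(0,0,1),&\text{iff the eigenvalues of }M\\
&M\in\mathfrak{gl}(2,\R)\text{ not nilpotent}&\text{have ratio }-1\text{ or }-2\\
\hline
\mathrm{H6}&A=\diag(1+kN,0),\ B=\diag(N,1),&\text{iff }k<\frac{37}{12}\\
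&N\in\mathfrak{gl}(2,\R)\text{ nilpotent},\ N\neq0&\\
\hline
\end{array}\]
\end{table}

The condition in row H1 involves the polynomial
\begin{equation}\label{eqn:Delta}
\Delta(a,c)=\bigl((a+2)(a+6)-3c(2a+5)\bigr)^2-36c(c-1)(a+3)(a-1).
\end{equation}

\begin{theorem}\label{thm:classification}
Let $\g$ be a six-dimensional solvable Lie algebra with four-dimensional nilradical $\n$.
\begin{itemize}
\item If $\g$ is unimodular or $\n\cong\n_4$, then $\g$ is half-flat.
\item Let $\n$ be abelian and $\tau\neq0$. If $\tau$ is not a weight, $\g$ is not half-flat. Otherwise $\g$ appears in Table~\ref{table:abelian}, whose last column decides whether it is half-flat.
\item If $\n\cong\h_3\oplus\R$, the action on $(\n/[\n,\n])^*$ appears in Table~\ref{table:Heisenberg}, whose last column decides whether $\g$ is half-flat.
\end{itemize}
\end{theorem}
We divide the proof into four lemmas.

\begin{lemma}
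If $\n\cong\n_4$, then $\g$ is half-flat.
\end{lemma}
\begin{proof}
The centre of $\n$, its derived algebra, and the centralizer of the latter form a complete flag preserved by all derivations. It follows that the weights are real, of the form $x$, $y$, $x+y$, $2x+y$. Since they span $V$, they are distinct and non-zero. In a suitably scaled basis of eigenvectors, we therefore have
\[df^1=x\wedge f^1,\quad df^2=y\wedge f^2,\quad df^3=(x+y)\wedge f^3+f^{12},\quad df^4=(2x+y)\wedge f^4+f^{13}.\]
Set $x^1=3x+2y$ and $x^2=x+y$. The pair of the coframe $(x^1,f^1,x^2,f^4,f^2,f^3+2x^1-x^2)$ is
\begin{align*}
\rho&=(f^{124}+x^1\wedge f^{34})+(x^2\wedge f^{13}-\nu\wedge f^4)+\nu\wedge(2f^1+f^2),\\
\sigma&=(x^1\wedge f^{123}+2\nu\wedge f^{24})+x^2\wedge f^{234}-\nu\wedge(f^{12}+f^{14}).
\end{align*}
In each line, all three summands are closed.
\end{proof}

\begin{lemma}
If $\n$ is abelian and $\g$ is unimodular, then $\g$ is half-flat.
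\end{lemma}
\begin{proof}
Suppose first that $0$ is a weight. The other three weights have sum zero and span $V\otimes\C$, so they are pairwise independent. The zero weight space of $\n$ is then a special line containing $[X_1,X_2]$, with $\tau=\lambda=0$. The elements of $\cC$ are quadratic forms vanishing on three lines; hence $\cC=0$, and Theorem~\ref{thm:conic}(i) applies.

Suppose now that $0$ is not a weight, so that $[X_1,X_2]=0$. We shall construct a structure for which $V$ is $J$-invariant. A real weight of multiplicity three or more, or a non-real one of multiplicity two, would force all the weights to be proportional. Therefore $\n^*=P\oplus Q$ is a sum of two invariant planes. Let $\phi_P$ and $\phi_Q$ span $\Lambda^2P$ and $\Lambda^2Q$; they have opposite weights $\pm\pi$. Choose non-zero elements $\alpha\in V$ and $X\in\A$ with $\alpha\wedge\pi=0$ and $\alpha(X)=0$. For $k\in\R$ and $\chi\in P\wedge Q$, the form
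\[\rho=\alpha\wedge(\phi_P+k\phi_Q)+d\chi=x^1\wedge p_1+x^2\wedge p_2,\qquad p_i\in\Lambda^2\n^*,\]
is closed. The matrix $(p_i\wedge p_j)$ represents the quadratic form
\begin{equation}\label{eqn:quadratic}
Z\mapsto2k\,\alpha(Z)^2\phi_P\wedge\phi_Q+Z\chi\wedge Z\chi,\qquad Z\in\A.
\end{equation}

The operator $X$ is traceless on $P$ and on $Q$, and is not nilpotent on both; so it is not nilpotent on $P\wedge Q$. It is also skew with respect to the wedge product, which is non-degenerate on $P\wedge Q$. Hence $X\chi\wedge X\chi=-X^2\chi\wedge\chi$ is non-zero for some $\chi$. For this $\chi$, the form \eqref{eqn:quadratic} is definite when $k$ is large and of the appropriate sign.

Choose the basis $x^1,x^2$ so that $p_1^2=p_2^2\neq0$ and $p_1\wedge p_2=0$. Then $p_1-ip_2=(e^1+ie^2)\wedge(e^3+ie^4)$ for some basis $e^1,\dotsc,e^4$ of $\n^*$. The $\SU(3)$-structure
\[\omega=\nu+e^{12}+e^{34},\qquad\Psi=(x^1+ix^2)\wedge(p_1-ip_2)\]
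has $\Re\Psi=\rho$, and $\frac12\omega^2=\nu\wedge(e^{12}+e^{34})+e^{1234}$ is closed by \eqref{eqn:d}.
\end{proof}

\begin{lemma}
Theorem~\ref{thm:classification} holds if $\n$ is abelian and $\tau\neq0$.
\end{lemma}
\begin{proof}
If $\tau$ is not a weight there is no special line, and Lemma~\ref{lemma:closed} excludes half-flat structures; this is precisely the obstruction of \cite{Conti}. So we fix a special line, and choose $x=\tau=\lambda$. Then $A$ and $B$ are traceless, and $B$ is not nilpotent. We are still free to rescale $Y$ and to add a multiple of $Y$ to $X$.

If $B$ is not regular, we can assume that $B=\diag(1,1,-2)$ and $Af^3=0$. If $B$ is regular, then $A$ is a polynomial in $B$, and we can assume that $A=k(B^2-\frac23s)$. When moreover $t=\det B=0$, we rescale $Y$ so that $s=\ep$; this gives the matrices of A3, with $m=-\frac23k\ep$. The weights of $U$ include $0$ or $x$ only in this last case, for $m=0$ and $m=1$ respectively. Hence $[X,Y]=0$ and $f^4$ can be taken to be an eigenvector, with the exceptions recorded in A4 and A5. This shows that the table is complete.

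The polynomials of degree at most two that vanish at $\pm x$ are
\[f=\alpha(X^2-1)+Y(2\beta X+\gamma Y+\zeta).\]
If $(\alpha,\beta)\neq(0,0)$, the quadratic part of $f$ is semidefinite exactly when $\beta^2\leq\alpha\gamma$. In the first two of the following cases, both parts of Theorem~\ref{thm:conic} apply.

\emph{i}) \emph{Row} A1, \emph{and row} A3 \emph{with $m\neq\pm1$.} From $B^3=sB+t$ we get
\[A^2=k^2\bigl(-\tfrac13sB^2+tB+\tfrac49s^2\bigr),\qquad AB=k\bigl(\tfrac13sB+t\bigr).\]
As $1,B,B^2$ are independent, the equation $f(A,B)=0$ determines $\zeta$ and gives
\[\gamma=\tfrac13k^2s\,\alpha,\qquad\alpha\bigl(1-\tfrac49k^2s^2\bigr)=2kt\,\beta.\]
So $\cC$ is spanned by the polynomial with $(\alpha,\beta)=(2kt,1-\frac49k^2s^2)\neq(0,0)$, for which
\[81(\beta^2-\alpha\gamma)=(9-4k^2s^2)^2-108k^4st^2.\]
In row A3 this equals $81(1-m^2)^2$, which is positive.

\emph{ii}) \emph{Row} A2. Put $\delta=-\det A_0$, so that $A_0^2=\delta$. The equation $f(A,B)=0$ reads
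\[\alpha(\delta-1)+2\beta A_0+\gamma+\zeta=0,\qquad-\alpha+4\gamma-2\zeta=0.\]
It has a solution with $\alpha=1$, $\beta=0$, $\gamma=\frac16(3-2\delta)$, which is obstructing exactly when $\delta\leq\frac32$. If $\delta>\frac32$, then $A_0$ is not scalar, and this solution spans $\cC$.

\emph{iii}) \emph{Row} A3 \emph{with $m=\pm1$.} Proposition~\ref{prop:resonant} applies at the point $mx$, the other three points being $-mx$ and $-\frac m2x\pm\sqrt\ep\,y$.

\emph{iv}) \emph{Row} A4. By Lemma~\ref{lemma:closed}, $\rho|_\n$ would be a non-zero multiple of $f^{123}$. However $df^{123}=x\wedge y\wedge f^{12}$, and $x\wedge y\wedge f^{12}$ does not occur in the differential of any other monomial. So $\rho$ cannot be closed.

\emph{v}) \emph{Row} A5. Write $\eta=ax+by$, and consider a half-flat structure. The special line is unique and $-\lambda$ is not a weight of $U$. Arguing as in Theorem~\ref{thm:conic}(ii) on each invariant summand, we find
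\[p(Z)=(Z+x(Z))u,\qquad q(Z)=(Z+x(Z))\phi+\xi(Z)f^{12},\]
for some $u\in U$, $\phi\in\Lambda^2U$ and $\xi\in V$. Since $df^{124}=\eta\wedge f^{123}$ and $df^{123}=0$, the component of $d\sigma$ along $\nu\wedge f^{123}$ vanishes only if $\xi\wedge\eta=0$. Therefore $\Pi$ lies in $\cS+\R\,x\otimes\eta$. Conversely, every element of this space is obtained by adding a multiple of the closed form $\eta\wedge f^{124}$ to the form $\sigma$ of Theorem~\ref{thm:conic}(i).

The derivative of $f_G$ at $x$ along $\eta$ is $-2G(x,\eta)$. By Lemmas~\ref{lemma:separation} and~\ref{lemma:realization}, then, $\g$ is half-flat if and only if this derivative vanishes for no obstructing element of $\cC$. Vanishing at the points $(-\frac12,\pm\sqrt\ep)$ gives $\zeta=\beta$ and $\gamma=\frac34\ep\alpha$, and the derivative is then $2a\alpha+3b\beta$. So we can take $(\alpha,\beta)=(3b,-2a)$, and $4(\beta^2-\alpha\gamma)=16a^2-27\ep b^2$.
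\end{proof}

\begin{lemma}
Theorem~\ref{thm:classification} holds if $\n\cong\h_3\oplus\R$.
\end{lemma}
\begin{proof}
Since $\lambda=\mu_1+\mu_2$, the weights of $U$ span $V\otimes\C$. We distinguish two cases.

\smallskip
\emph{i}) \emph{The weights $\mu_1,\mu_2$ are independent.} We can write $\mu_{1,2}=x\pm\sqrt\ep\,y$ and $\mu_3=ax+by$. If $\mu_3$ differs from $\mu_1$ and $\mu_2$, we are in one of the rows H1--H3. Otherwise we can assume that $\mu_3=\mu_1=x+y$, and we are in row H4. In coordinates, $-\lambda=(-2,0)$ and $\tau=(a+4,b)$.

The polynomials of degree at most two that annihilate $W$ and vanish at $-\lambda$ are
\[f=\alpha(X-1)(X+2)+2\beta(X-1)Y+\gamma(3\ep Y^2-X-2),\]
with quadratic part $\alpha X^2+2\beta XY+3\ep\gamma Y^2$. Such a polynomial vanishes at both $\mu_3$ and $\tau$ if and only if
\begin{equation}\label{eqn:H}
\gamma=(2a+5)\alpha+2b\beta,\qquad D\alpha=6b(c-1)\beta,
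\end{equation}
where $c=\ep b^2$ and $D=(a+2)(a+6)-3c(2a+5)$. The second equation is trivial exactly for the four values of $(a,c)$ excluded in H1.

In row H1, the space $\cC$ is therefore spanned by the polynomial with
\[\alpha=6b(c-1),\qquad\beta=D,\qquad\gamma=2b(a+3)(a-1),\]
and $\beta^2-3\ep\alpha\gamma=\Delta(a,c)$. Neither $\tau$ nor $-\lambda$ is a weight of $U$, so Theorem~\ref{thm:conic} gives the result when $\tau\neq0$. If $\tau=0$, then $(a,c)=(-4,0)$ and $\Delta=16$, so $\g$ is half-flat by part (i) of the same theorem.

In row H2 with $(a,c)=(-6,0)$ we have $\tau=-\lambda$. The three weights of $U$ lie on distinct lines through this point, so $\cC=0$ and $\g$ is half-flat. If $(a,c)=(-3,1)$, we can assume that $b=1$. Then $\tau=\mu_1=(1,1)$, $\kappa\neq0$, and $\lambda$ is not a weight of $U$, so $e^4$ can be chosen to be an eigenvector. Proposition~\ref{prop:resonant} applies, the other three points being $(1,-1)$, $(-3,1)$ and $(-2,0)$.

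In row H3 we have $\kappa=0$, so both parts of Theorem~\ref{thm:conic} apply. By \eqref{eqn:H}, the quadratic parts of the elements of $\cC$ are the forms $\alpha(X^2+3\ep Y^2)+2\beta XY$. A non-zero semidefinite one exists exactly when $\ep=1$.

In row H4 both parts of Theorem~\ref{thm:conic} apply again, and \eqref{eqn:H} reduces to $\gamma=7\alpha+2\beta$. Let now $a,b$ be the coefficients of $N$ in the table. A polynomial $f$ as above annihilates $U$ if and only if its derivative at $(1,1)$ along $(a,b)$ vanishes, that is $2a\alpha=3b\gamma$. If $a=b=0$, the choice $(\alpha,\beta)=(1,0)$ is obstructing. Otherwise $\cC$ is spanned by the polynomial with $(\alpha,\gamma)=(3b,2a)$, for which
\[4(\beta^2-3\alpha\gamma)=(2a-21b)^2-72ab.\]

\smallskip
\emph{ii}) \emph{The weights $\mu_1,\mu_2$ are dependent.} They are then complex multiples of a real covector $x$, not both zero, and $y=\mu_3$ is independent of $x$. In particular $\tau\neq0$. On $W$, the operator $B$ is nilpotent and $A$ is not. According to whether or not $B$ vanishes on $W$, we are in row H5 or, after rescaling $X$, in row H6.

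In row H5 we have $\lambda=(\tr M)x$ and $\tau=2\lambda+y$, so $Y(Y-1)$ is an obstructing element of $\cC$. By Theorem~\ref{thm:conic}(ii), $\g$ is not half-flat unless $\tau$ or $-\lambda$ is a weight of $U$. This happens in two cases:
\begin{itemize}
\item $\mu_2=-\mu_1$; then $\tau=y$, and the other three points are $\mu_1$, $-\mu_1$ and $0$.
\item $\mu_2=-2\mu_1$, up to order; then we can assume that $-\lambda=\mu_1=x$, whose eigenvector lies in $W$, and the other three points are $-2x$, $y$ and $y-2x$.
\end{itemize}
In both cases $\kappa\neq0$ and $\lambda$ is not a weight of $U$, so $\g$ is half-flat by Proposition~\ref{prop:resonant}.

In row H6 we have $-\lambda=(-2,0)$ and $\tau=(4,1)$, and both parts of Theorem~\ref{thm:conic} apply. An element of $\cC$ vanishes at $(1,0)$ and $(-2,0)$, so it has the form
\[f=\alpha(X-1)(X+2)+Y(2\beta X+\gamma Y+\zeta).\]
Vanishing at $(0,1)$ and $(4,1)$ gives $2\beta=-5\alpha$ and $\gamma+\zeta=2\alpha$. The condition $f\,W=0$ gives $3k\alpha+2\beta+\zeta=0$. So $\cC$ is spanned by the polynomial with $\alpha=1$, $\beta=-\frac52$, $\gamma=3(k-1)$, and $\beta^2-\alpha\gamma=\frac{37}4-3k$.
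\end{proof}

Theorem~\ref{thm:classification} is now proved. We did not assume that $\g$ is indecomposable, so the tables can be compared with \cite[Theorem~1.1(b)]{FS1}. Two of the exceptional algebras found there are $A_{4,5}^{-1/2,-1/2}\oplus\mathfrak{r}_2$, which is not half-flat, and $A_{4,9}^{-1/2}\oplus\mathfrak{r}_2$, which is. The first is A2 with $A_0=0$, and the second is H5 with ratio $-2$.

Together with \cite{Conti,SH,FS1,FS2}, Theorem~\ref{thm:classification} decides the existence of a half-flat structure on every Lie algebra of dimension six. The outcome is especially simple for unimodular algebras, the only ones whose groups can have a lattice.
\begin{corollary}
A unimodular six-dimensional Lie algebra that is not half-flat has a nilpotent ideal of codimension one.
\end{corollary}
\begin{proof}
Every non-solvable six-dimensional Lie algebra is half-flat \cite[Theorem~1.1]{FS2}, so we can assume that $\g$ is solvable. The weights on its nilradical $\n$ span $(\g/\n)^*\otimes\C$ and have sum zero. Hence $6-\dim\n\leq\dim\n-1$, i.e.\ $\dim\n\geq4$, and equality is excluded by Theorem~\ref{thm:classification}. Thus either $\n$ has codimension one, or $\g$ is nilpotent and any hyperplane containing $[\g,\g]$ is an ideal as required.
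\end{proof}

\end{document}
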